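\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,palatino,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{An exact process of unique events in $3+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cort\^es and Smolin proposed energetic causal sets as a setting in which space-time and reversible laws both emerge from an irreversible process. The existing event generators solve the embedding equations exactly only in $1+1$ dimensions, and the emergence of time symmetry has rested on simulation. We construct a deterministic, Lorentz covariant generator in $3+1$ dimensions and prove both kinds of emergence.

The initial data contain no positions and need no tuning. For almost all of them the infinite history embeds exactly in Minkowski space, distinct events occupy distinct points, and the momenta fix the embedding up to translation and scale. The embedding lifts to the Einstein cylinder with every link directed to the future. When progenitors are chosen by extremizing the difference between their pasts, measured additively, the dynamics is irreversible but locks in after an explicitly bounded number of events. The locked-in dynamics is symplectic and recurrent, and its time reversed histories are solutions of the same rule. A twistor formulation gives a Lax equation for the creation of an event.
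\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

{\it Two light rays drawn at random in more than one space dimension do not meet. A universe whose events are meetings of photons must therefore have a single space dimension, or be tuned with infinite precision, or give its photons a size.}\\

This, in paraphrase, is the obstacle that has faced the energetic causal sets of Cort\^es and Smolin \cite{CS}. In these models causal links carry null momenta, which are conserved at events. Space-time is said to emerge if the events can be given coordinates in which each link is parallel to its momentum. In $1+1$ dimensions that is easily arranged. In $3+1$ dimensions every event with two progenitors imposes two conditions on the history before it.\\

In this paper we show that the conditions can all be met. An event that emits two photons has two free angles, exactly as many as the conditions that each new event imposes. If the angles are left open until the event first becomes a progenitor, there is one and only one way to spend them.

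We ask four things of a model.

\begin{itemize}
\item{\bf Exactness}\\ Events are points, and the constraints and embedding equations of \cite{CS} hold without approximation.
\item{\bf No prior space-time}\\ The generator uses only causal relations and momenta, and these determine the coordinates.
\item{\bf No tuning}\\ Almost every initial condition leads to an infinite history.
\item{\bf Emergent time symmetry}\\ The rule is irreversible, but after finitely many events it produces only histories whose time reverses it can also produce.
\end{itemize}

Our results are the following.

\begin{enumerate}
\item For almost all initial momenta, and any order of interaction, there is exactly one continuation of the momenta from which space-time emerges. The embedding is four dimensional, separates all events, and is unique up to translation and scale (Theorem~\ref{emerge}).
\item If the most similar pasts interact, the system locks in to two lineages after an explicitly bounded number of events. This needs only a mild inequality on the growth of the pasts, and the constant in that inequality is sharp (Theorem~\ref{minthm}).
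\item If the most distinct pasts interact, and pasts count events, the system locks in to one of two periodic patterns involving every lineage (Theorem~\ref{maxthm}).
\item Both rules are irreversible (Proposition~\ref{irrev}), yet every locked-in phase is exactly time symmetric (Theorem~\ref{revthm}).
\end{enumerate}

Section~\ref{model} defines the model and derives space-time from it. Section~\ref{twistor} gives its twistor form. Section~\ref{generator} specifies how progenitors are chosen, and Section~\ref{evolution} solves for the long time behaviour. The last section summarizes what has been shown and what has not.

The closest earlier results are these. Ref.~\cite{CS} derived the embedding equations, noted that they need not be solvable, and observed lock-in numerically in $1+1$ dimensions. The use of lineages and of extremal selection rules is taken from there. Ref.~\cite{limit} explained lock-in by limit cycles, relying on simulations for the finiteness of the state space. The resulting reversibility is called ``mock'' there, because the reversed histories are not solutions. Gomes, Cort\^es and Liddle \cite{GCL,thesis} reached $2+1$ dimensions by giving photons a finite cross-section and displacing one ray at each collision, and again found lock-in numerically. All these models take initial positions as input. We know of no earlier exact generator above $1+1$ dimensions, and of no earlier proof of lock-in.

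Several tools come from other subjects. The embedding equations are the Landau equations of a massless Feynman graph \cite{Landau,CN}, whose geometry is reviewed in \cite{Kapranov}. Uniqueness of a graph embedding with given edge directions is the parallel redrawing problem of rigidity theory \cite{Whiteley}. Splitting a timelike momentum into two null ones is a standard device for amplitudes \cite{KS}. Exactly evolving lattices of null segments, obeying a different law, occur for segmented strings \cite{CGST,Vegh}. Matrix refactorization as a source of conserved quantities is familiar from Yang--Baxter maps \cite{Veselov}.

\section{Energetic causal sets: A model with deferred emission}\label{model}

Momentum space has the Minkowski metric of signature $(-+++)$. By a {\it null momentum} we mean a nonzero future pointing null vector. Following \cite{CS} we impose three constraints.
\begin{enumerate}
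\item At each event the incoming and outgoing momenta have the same sum.
\item A link $I\to J$ carries the same momentum $p_{IJ}$ at both ends.
\item Each $p_{IJ}$ is a null momentum.
\end{enumerate}
The stationary phase conditions of \cite{CS} for the Lagrange multipliers $z_I$ of the conservation laws are the {\it embedding equations}
\begin{equation}
z_J-z_I=M_{IJ}\,p_{IJ},\qquad M_{IJ}\in\mathbb R,
\label{embed}
\end{equation}
one for each link. We say that {\it space-time emerges} if they have a solution in which distinct events have distinct $z_I$. The solution is {\it rigid} if every other solution is $az_I+b$, for a number $a$ and a vector $b$. As in \cite{CS}, the equations do not fix the signs of the $M_{IJ}$. We return to these in Section~\ref{compact}.

The events are divided into $N\ge2$ lineages. The latest event of lineage $i$ is its {\it tip}. A tip has a future timelike total momentum $P_i$ and has not yet emitted anything. There is also one {\it free photon}, with null momentum $k$. The momenta of the first tips and of the first photon are external.

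A {\it step on lineage $i$} splits the momentum $P$ of its tip $I$ into two null momenta $p$ and $k'$. It creates an event $J$ which absorbs $p$ and the free photon:
\begin{equation}
P=p+k',\qquad P'=p+k .
\label{step}
\end{equation}
Then $J$ is the new tip, with momentum $P'$, and $k'$ is the new free photon. The progenitors of $J$ are $I$ and the event $K$ that emitted $k$. We require them to lie in different lineages. The causal structure is therefore given by a {\it schedule} $i_1,i_2,\dots$ with $i_{n+1}\ne i_n$.

The possible splittings are
\begin{equation}
p=\frac{P^2}{2P\cdot\nu}\,\nu ,
\label{split}
\end{equation}
where $\nu$ is a nonzero null vector whose scale and sign drop out. Indeed the coefficient is forced by $(P-p)^2=0$, and both $p$ and $k'$ are future pointing because $P\cdot p=P\cdot k'=P^2/2<0$. So the three constraints leave a two-sphere of choices at each step.

Every history begins with the $2N-1$ steps
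\begin{equation}
1,2,1,3,1,\dots,1,N,1 ,
\label{seed}
\end{equation}
which we call the {\it seed}. In the seed the splittings are free. The {\it seed data} are the initial momenta $P_1,\dots,P_N,k$ and the $2N-1$ splitting directions. They range over a connected manifold $\Sigma$ of dimension $8N+1$.

\begin{theorem}\label{emerge}
For all seed data outside a set of measure zero, and for every schedule that continues the seed, there is exactly one choice of the later splittings for which space-time emerges. The embedding is rigid and lies in no hyperplane. Each later splitting is a Lorentz covariant rational function of the momenta created before it.
\end{theorem}

The exceptional set does not depend on the schedule, so the schedule may be chosen by any rule whatever. To prove the theorem we first suppose that positions are given, and then show that the momenta supply them.

\subsection{The creation of one event}

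A {\it state} $\sigma$ consists of a position $z_i$ and a future timelike momentum $P_i$ for each tip, together with a null momentum $k$ and a line $x+\mathbb Rk$, the {\it ray}. States form a connected manifold $\Gamma$ of dimension $8N+6$. It carries the canonical one-form
\begin{equation}
\theta=\sum_i P_i\cdot dz_i+k\cdot dx ,
\end{equation}
which does not depend on the choice of $x$ along the ray, because $k^2=0$. Taking $x^0=0$, the Liouville measure is $d^3x\,d^3k\prod_i d^4z_i\,d^4P_i$.

\begin{lemma}\label{one}
Let $(z,P)$ be the tip of lineage $i$, let $\Delta=x-z$, and let $U_i\subset\Gamma$ be the set on which $k\cdot\Delta\ne0$. On $U_i$ there is exactly one choice of a splitting, and of a point $z'$ on the ray, such that $z'-z$ is a multiple of $p$. It is
\begin{equation}
d=\Delta-\frac{\Delta^2}{2k\cdot\Delta}\,k,\qquad z'=z+d,\qquad p=\frac{P^2}{2P\cdot d}\,d .
\label{rule}
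\end{equation}
The momenta $p$ and $k$ are not parallel. Let $\Phi_i$ replace the tip by $(z',p+k)$ and the ray by $z+\mathbb Rk'$, with momentum $k'$. Then $\Phi_i$ maps $U_i$ to itself, $\Phi_i^2=1$, and $\Phi_i^*\theta=\theta$.
\end{lemma}

\begin{proof}
The vector $d=z'-z=\Delta+sk$ must be null. Since $k^2=0$, this is the linear equation $\Delta^2+2s\,k\cdot\Delta=0$, which gives $d$. As $k\cdot d=k\cdot\Delta\neq0$, the vector $d$ is nonzero and not parallel to $k$. Eq.~(\ref{split}) then gives $p$, and $p+k$ is timelike.

The new state lies in $U_i$, because $k'\cdot(z-z')=-P\cdot d\ne0$. In that state $z$ lies on the ray, $z-z'$ is a multiple of $p$, and $P'-p=k$ is a null momentum. By uniqueness, a second step on the same lineage restores the original state.

Finally, represent the old ray by the point $z'$ and the new ray by $z$. Then
\[
\Phi_i^*\theta-\theta=\big[(p+k)\cdot dz'+k'\cdot dz\big]-\big[(p+k')\cdot dz+k\cdot dz'\big]=p\cdot(dz'-dz).
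\]
This vanishes because $p$ is proportional to $z'-z$ and $(z'-z)^2=0$ identically.
\end{proof}

Each $U_i$ has full measure and each $\Phi_i$ preserves measure. There are countably many finite products of the $\Phi_i$, so all of them are defined for almost every state. We call such states {\it regular}.

We will use the following fact repeatedly. A rational function on $\Gamma$ or $\Sigma$ that is defined and nonzero at one point is defined and nonzero almost everywhere. This holds because its numerator and denominator are nonzero analytic functions on a connected manifold.

\subsection{The uniqueness of events}

Ref.~\cite{CS} proposed that the emergent coordinates serve to label each event uniquely. We now show that they do.

\begin{lemma}\label{distinct}
For almost every state and every schedule, the events generated by the maps $\Phi_{i_n}$, together with the initial tips, have distinct positions.
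\end{lemma}

\begin{proof}
Let step $n$ create $J_n$ from the tip $I_n$ and the emitter $K_n$. It suffices to find, for each finite schedule, one state in which the positions are distinct. We perturb a history that lies in a plane.

Take null momenta $e_u,e_v$ with $e_u\cdot e_v=-\frac12$, and a unit spacelike vector $e_y$ orthogonal to both. Choose distinct numbers $u_0,\dots,u_N$ and distinct numbers $v_0,\dots,v_N$. For $\epsilon>0$ put
\[
z_i=u_ie_u+v_ie_v,\qquad P_i=e_u+\epsilon e_v,\qquad x=u_0e_u+v_0e_v,\qquad k=\epsilon e_v .
\]
Regard $x$ as the position of $K_1$, and set $i_0=0$. By (\ref{rule}), every step has $p=e_u$ and $k'=\epsilon e_v$. It exchanges the $u$ coordinates of the tip and the ray, and keeps the $v$ coordinate of the tip. The $N+1$ current values of $u$ stay distinct, so every step is defined. The multipliers of the links $K_n\to J_n$ and $I_n\to J_n$ are $\alpha_n/\epsilon$ and $\beta_n$, where $\alpha_n=v_{i_n}-v_{i_{n-1}}$ and $\beta_n$ is a difference of two of the $u$'s. Both $\alpha_n$ and $\beta_n$ are nonzero and independent of $\epsilon$.

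Now replace the first photon by the null momentum $\epsilon e_v+\delta e_y+(\delta^2/\epsilon)e_u$, still passing through $x$. Let a dot denote the $e_y$ component of the derivative at $\delta=0$. Write $p_n$ and $k_n$ for the two momenta emitted at step $n$. The unperturbed momenta have no $e_y$ component, so (\ref{embed}) and (\ref{step}) give
\begin{align*}
\dot z_{J_n}&=\dot z_{K_n}+\frac{\alpha_n}{\epsilon}\,\dot k_{n-1}, &
\dot p_n&=\frac{\dot z_{J_n}-\dot z_{I_n}}{\beta_n},\\
\dot k_n&=\dot P_{I_n}-\dot p_n, &
\dot P_{J_n}&=\dot p_n+\dot k_{n-1}.
\end{align*}
Initially $\dot k_0=1$ and the other dotted quantities vanish, so all are polynomials in $1/\epsilon$. Suppose those computed before step $n$ have degree at most $n-1$, and $\dot k_{n-1}$ has degree exactly $n-1$. The four equations show in turn that $\dot z_{J_n}$, $\dot p_n$, $\dot k_n$ and $\dot P_{J_n}$ have degree exactly $n$.

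By induction the $\dot z_{J_n}$ have different positive degrees. For small $\epsilon$ they are therefore distinct and nonzero. The initial tips are distinct and do not move. Hence for small $\delta\ne0$ all positions are distinct.
\end{proof}

\subsection{The emergence of space-time from momenta}

Consider three consecutive steps $1,j,1$ of the seed. Let $A,A',A''$ be the successive tips of lineage $1$, and $B,B'$ those of lineage $j$. The links
\begin{equation}
A\to A',\qquad A\to B',\qquad B\to B',\qquad B\to A'',\qquad A'\to A''
\label{pent}
\end{equation}
form a pentagon. Five generic vectors in four dimensions obey exactly one linear relation. So a pentagon can close without any condition on its momenta, and those momenta fix its shape. The next lemma checks that the constraints do not spoil this.

\begin{lemma}\label{span}
For almost every initial state, the momenta of each pentagon of the seed span four dimensions.
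\end{lemma}

\begin{proof}
The earlier steps preserve measure, so it suffices to give one example of the state just before the steps $1,j,1$. Let $q_1,\dots,q_4$ be linearly independent null momenta. Put
\[
z_A=0,\qquad P_A=q_1+q_2,\qquad z_B=q_2-q_3,\qquad P_B=q_3+q_4,
\]
and let the ray pass through the point $q_1$ with momentum $q_2$. Lemma~\ref{one} gives $z_{A'}=q_1$ and $z_{B'}=q_2$. The first four links of (\ref{pent}) then carry $q_1,q_2,q_3,q_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{emerge}]
Call seed data {\it good} if the two momenta absorbed in each seed step are not parallel, and any four momenta of each pentagon are independent.

{\it Good data exist.} Take a regular state $\sigma_*$ for which Lemmas~\ref{distinct} and \ref{span} hold. Run the seed with the maps $\Phi_i$, and let $s_*\in\Sigma$ record the momenta. The five momenta of a pentagon have rank four, so they obey a single linear relation. This is the closure relation $\sum\pm Mp=0$, whose coefficients are all nonzero by Lemma~\ref{distinct}. Hence any four of the momenta are independent. So $s_*$ is good, and therefore almost all seed data are good.

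{\it Good data determine positions.} The seed is the union of $N-1$ pentagons. Each pentagon after the first is attached to the earlier ones along one link, and brings three new events. The multiplier on that link determines the other four by Cramer's rule, and these place the three new events. Thus (\ref{embed}) has exactly one solution on the seed with the first tip of lineage $1$ at the origin and $M=1$ on the first link. It is rigid, it is rational in the seed data $s$, and all its multipliers are nonzero. It lies in no hyperplane, since one pentagon already spans four dimensions.

{\it Existence.} These positions define an initial state $\sigma(s)$, with the first ray drawn through the first created event. At each seed step $k\cdot\Delta=M\,k\cdot p\ne0$, so by Lemma~\ref{one} that step is the map $\Phi_i$. Continue the history with the same maps. For this to succeed for all schedules, with distinct positions, countably many rational functions of $s$ must be defined and nonzero. Now $\sigma(s_*)$ differs from $\sigma_*$ by a map $z\mapsto az+b$ with $a\neq0$, and such maps commute with the $\Phi_i$. So the conditions hold at $s_*$, and hence for almost every $s$.

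{\it Rigidity.} Suppose the embedding $z$ is rigid before a step, and let $\tilde z$ solve (\ref{embed}) after it. Then $\tilde z-az-b$ vanishes on the old events for some $a,b$. At the new event it is a multiple of both $p$ and $k$, so it vanishes there too.

{\it Uniqueness.} Suppose a later step uses any splitting for which space-time emerges, the earlier steps being as above. On the old events the embedding is $az+b$, with $a\neq0$ because the events are distinct. Undo this map. Lemma~\ref{one} then shows that the splitting is (\ref{rule}).

Finally, (\ref{rule}) needs only $P$, $k$ and $\Delta=z_K-z_I$, and $p$ does not depend on the scale of $\Delta$. But $\Delta$ is the sum of $\pm Mp$ along any path of links from $I$ to $K$, and the $M$ are the solution, unique up to scale, of the linear equations $\sum_{\rm loop}\pm Mp=0$. So $p$ is a covariant rational function of the existing momenta.
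\end{proof}

Rigidity has no counterpart in the $1+1$ dimensional model. There the two null coordinates can be reparametrized freely without changing any momentum, so the momenta do not determine the positions.

\subsection{Causal order in compact space}\label{compact}

The multipliers in Theorem~\ref{emerge} can be negative, since a ray may meet the past half of a light cone and miss the future half. The same happens on an infinite line in $1+1$ dimensions, when two photons move apart. The remedy in \cite{CS} was to make space a circle and let photons wind around it. Here the circle becomes a three-sphere.

\begin{proposition}\label{cyl}
Every embedding of Theorem~\ref{emerge} lifts to the Einstein cylinder $\mathbb R\times S^3$ so that events are distinct points, every link is a future directed null geodesic along which its momentum is parallel transported, and momentum is conserved at every event.
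\end{proposition}

\begin{proof}
We use the standard conformal compactification \cite{PR,LM}. Minkowski space embeds conformally in the projective null cone of $\mathbb R^{2,4}$ by
\[
X(z)=\Big(\tfrac12(1+z^2),\,z^0;\ \vec z,\,\tfrac12(1-z^2)\Big).
\]
The cylinder covers that projective cone conformally by $(\tau,n)\mapsto(\cos\tau,\sin\tau;n)$, with deck transformations generated by $(\tau,n)\mapsto(\tau+\pi,-n)$. In Minkowski coordinates $\partial_\tau$ is the future timelike field
\begin{equation}
\xi(z)=\tfrac12(1+z^2)\,e_0+z^0z .
\label{xi}
\end{equation}

For null $p$, the vector $X(z+sp)$ is affine in $s$, so it stays in a totally null two-plane. Such a plane consists of the multiples of $(\cos\tau,\sin\tau;n_0\cos\tau+n_1\sin\tau)$, with $n_0,n_1$ orthonormal. Its full preimage in the cylinder is therefore a single null geodesic. Hence all lifts of two linked events lie on one null geodesic. Lift the initial tips arbitrarily, and give each new event its earliest lift that is later than both progenitors. Then all links are future directed.

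Pull the momenta back as covectors. Conservation is a linear relation at a point, so it is preserved. Each momentum is null and tangent to its geodesic, with energy $-\xi\cdot p>0$. From (\ref{xi}),
\begin{equation}
\xi(z+sp)\cdot p=\xi(z)\cdot p\qquad\text{when }p^2=0 .
\label{const}
\end{equation}
So the energy is the same at both ends of the link, which for a tangent null vector on the static cylinder is parallel transport.
\end{proof}

One may instead keep space flat and make it a torus, as in \cite{CS,GCL}, at the price of taking the periods and initial positions as input. Replace $z_I$ by an image $z_I+mL$, where $L$ is a period with $\vec k\cdot L>0$. For every large integer $m$, the vector $\Delta=z_K-z_I-mL$ has $\Delta^2>0$ and $k\cdot\Delta<0$. In (\ref{rule}) the new event then lies ahead of $K$ on the ray, and $d$ is future pointing because $k\cdot d<0$. So on a flat torus of any dimension every step can be made exactly, with both links future directed and no cross-section. The rest of the paper concerns the model of Theorem~\ref{emerge}.

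\section{Twistor form of the dynamics}\label{twistor}

With the Pauli matrices $\vec\sigma$, write $\hat z=z^0+\vec z\cdot\vec\sigma$ and $\tilde P=P^0-\vec P\cdot\vec\sigma$. Define the $4\times4$ matrix
\begin{equation}
Q(z,P)=\begin{pmatrix} i\hat z\\ 1\end{pmatrix}\tilde P\,\begin{pmatrix}1&-i\hat z\end{pmatrix}.
\end{equation}
For a null momentum $\tilde p=\pi\pi^\dagger$, and $Q=Z\bar Z$, where $Z=(i\hat z\pi,\pi)$ is the twistor of the photon \cite{PR}. We need three properties. First, $Q$ is linear in $P$. Second, $Q(z,P)Q(z,P')=0$, by direct multiplication. Third, $Q(z+sp,p)=Q(z,p)$ for null $p$, because $\hat p\tilde p=\tilde p\hat p=0$.

\begin{proposition}\label{lax}
Let $A,B$ be the matrices of the tip and the ray before a step, and $A',B'$ those after it. For every number $\lambda$,
\begin{equation}
(1+\lambda B)(1+\lambda A)=(1+\lambda A')(1+\lambda B').
\label{laxeq}
\end{equation}
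Consequently a round of steps $1,2,\dots,r$ conserves the characteristic polynomial of
\[
{\cal L}(\lambda)=(1+\lambda B)(1+\lambda A_1)\cdots(1+\lambda A_r).
\]
\end{proposition}

\begin{proof}
We have $B=Q(z',k)$ and $B'=Q(z,k')$. Put $C=Q(z,p)=Q(z',p)$, so that $A=C+B'$ and $A'=C+B$. Then $A+B=A'+B'$. Also $BC=0$ and $CB'=0$, so $BA=BB'=A'B'$. This is (\ref{laxeq}).

Applying it $r$ times moves the factor of the ray from the left end of ${\cal L}$ to the right end, and updates all the factors. That factor is invertible, since the matrix of a ray has square zero. So the new ${\cal L}$ is conjugate to the old one.
\end{proof}

\section{$3+1$ dimensional event generator}\label{generator}

Theorem~\ref{emerge} settles what a new event inherits from its progenitors. It remains to choose the progenitors, and this is where irreversibility enters.

\subsection{The selection rules}

As in \cite{CS}, the past of lineage $i$ is summarized by a real number $w_i$. We take it to be additive: step $n$ adds a positive weight $c_n$ to $w_{i_n}$. The choice $c_n=1$ counts the events of the lineage. The weight may also depend on the history. A Lorentz invariant example is
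\begin{equation}
c_n=1+\frac{P_{J_n}^2}{P_{J_n}^2+P_{I_n}^2}\ \in(1,2).
\label{example}
\end{equation}
Ref.~\cite{CS} used instead an average of squared coordinates over the lineage, and observed that it comes to be dominated by the age of the lineage. Our choice keeps the role of age and needs no origin of coordinates.

Let $\ell$ be the lineage that emitted the free photon. The next step is on the lineage $i\ne\ell$ that extremizes
\begin{equation}
{\cal D}_{i\ell}=|w_i-w_\ell| .
\label{D}
\end{equation}
The {\it Min rule} minimizes it and the {\it Max rule} maximizes it. From now on steps are numbered from the end of the seed, and $i_0$ denotes the starting value of $\ell$. By relabelling, $i_0$ may be any lineage. For the pasts at that moment we put
\begin{equation}
W=\max_i w_i,\qquad S=\sum_i(W-w_i).
\end{equation}
Thus $S$ measures the initial diversity of the pasts.

\subsection{The algorithm}

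\begin{itemize}
\item{\bf STEP 0}: Choose seed data and build the seed (\ref{seed}). Solve for the multipliers of its pentagons. Choose the numbers $w_i$.
\item{\bf STEP 1}: Find the lineage $i\ne\ell$ that extremizes (\ref{D}).
\item{\bf STEP 2}: Compute $\Delta$ from the existing links. Split the momentum of the tip by (\ref{rule}) and create the new event by (\ref{step}).
\item{\bf STEP 3}: Add the weight of the new event to $w_i$, and set $\ell=i$.
\item{\bf ITERATE} from STEP 1.
\end{itemize}

By Theorem~\ref{emerge} the algorithm runs forever for almost all seed data. The {\it present} is the triple $(\sigma,w,\ell)$.

\section{Evolution of the $3+1$ dimensional model}\label{evolution}

We first prove that the schedule becomes periodic under either rule. We then show that the rules are irreversible, and that the periodic phase is reversible.

\subsection{Lock-in of similar pasts}

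\begin{theorem}\label{minthm}
Use the Min rule, with ties broken in any way. Suppose that
\begin{equation}
c_{n+1}>\tfrac12c_n\quad\text{for all }n,\qquad\text{and}\qquad\sum_nc_n=\infty .
\label{half}
\end{equation}
Let $n_0$ be the least $n$ with $c_1+\dots+c_n>S$. Then $i_{n+2}=i_n$ for all $n\ge n_0$. For $N\ge3$, lock-in to a pair can fail if $\frac12$ is replaced by any smaller constant.
\end{theorem}

The weights may depend on the momenta in any manner, or be random. For $c_n=1$, and for (\ref{example}), we have $n_0\le S+1$.

\begin{proof}
The case $N=2$ is trivial, so let $N\ge3$. Call a step a {\it record} if it leaves the chosen lineage with strictly the largest past. After $n_0$ steps $\sum_iw_i>NW$, so some past exceeds $W$. The first step at which this happens is a record.

We show that if step $n$ is a record, then $i_{n+2}=i_n$ and one of the following holds: step $n+1$ is a record, or step $n+2$ is a record and $i_{n+3}=i_{n+1}$. By induction, $i_{m+2}=i_m$ for every $m$ from the first record onwards.

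Let $a=i_n$ and $b=i_{n+1}$, and evaluate the pasts just after step $n$. Since $b$ is nearest to $a$, it has the largest past apart from $a$. Let $w_*$ be the largest past apart from $a$ and $b$, and put
\[
g=w_a-w_b>0,\qquad h=w_b-w_*\ge0 .
\]
We claim that
\begin{equation}
g\le h+c_n .
\label{gap}
\end{equation}
This is clear if $g\le c_n$. Otherwise $a$ was already strictly highest before step $n$, and it was chosen as nearest to $\ell=i_{n-1}$. Every other lineage was lower than $a$ and at least as far from $\ell$. So every other lineage lay below $w_\ell$ by at least $w_a-c_n-w_\ell>0$. Hence $\ell=b$ and $h\ge g-c_n$, which proves (\ref{gap}).

Step $n+1$ raises $w_b$ by $c=c_{n+1}$. If $c>g$, that step is a record and $a$ is strictly second, so $i_{n+2}=a$. If $c\le g$, the distance from $b$ to $a$ becomes $g-c$, while its distance to any other lineage is at least $h+c$. By (\ref{gap}) and (\ref{half}),
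\[
g-c\le h+c_n-c<h+c .
\]
So again $i_{n+2}=a$. That step is a record and leaves $b$ strictly second, so $i_{n+3}=b$.

For sharpness take $\kappa>2$, and let $c_n=\kappa$ if $i_n>i_{n-1}$ and $c_n=1$ otherwise. Then $c_{n+1}\ge c_n/\kappa$. Suppose two lineages alternated forever. After $m$ rounds they would be $(\kappa-1)m+O(1)$ apart, while the slower would be only $m+O(1)$ from any third lineage. For large $m$ this contradicts the Min rule.
\end{proof}

Two lineages thus move ahead together and leave the rest behind, much as in the simulations of \cite{CS,GCL}.

\subsection{Alternative rule: Lock-in of distinct pasts}

\begin{theorem}\label{maxthm}
Use the Max rule with $c_n=1$ and $N\ge3$. To exclude ties, suppose that none of the numbers $w_i-w_j$ and $w_i+w_j-2w_k$, with $i,j,k$ distinct, is an integer. After at most $2S+N+1$ steps the schedule is periodic. Up to relabelling, its period is either the ring $1,2,\dots,N$ or the hub $1,2,1,3,\dots,1,N$.
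\end{theorem}

\begin{proof}
The rule always chooses either the highest lineage or the lowest. The {\it spread} of a set of lineages is the difference between its largest and smallest past. If a set has spread below $1$, raising its lowest member makes that member the highest of the set and keeps the spread below $1$. Repeatedly raising the lowest therefore runs through the set cyclically. There are four kinds of step.

(a) {\it The lowest is chosen and the total spread exceeds $1$.} The highest past is unchanged and the sum of the pasts grows by $1$. So a history begins with at most $S$ such steps.

(b) {\it The highest is chosen and the total spread exceeds $1$.} Call this lineage $H$. It is now more than $2$ above the lowest, which is chosen next. Once raised, that lineage is more than $1$ below $H$, and less than $1$ above any lineage beneath it. So $H$ is chosen again, in another step of kind (b). From then on $H$ alternates with the lowest of the others. Once the others have spread below $1$, the schedule is the hub.

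(c) {\it The lowest is chosen and the total spread is below $1$.} It becomes the highest, so the next step is again of kind (c). The schedule is the ring.

(d) {\it The highest is chosen and the total spread is below $1$.} Label the lineages so that $w_1<\dots<w_N$ before this step. Afterwards the spread exceeds $1$ until all of $1,\dots,N-1$ have been raised. If $N$ is chosen again before that, the step is of kind (b) and the others have spread below $1$, so the hub begins at once. Otherwise the next steps are $1,\dots,N-1$, and every past has then grown by $1$. The following step is either of kind (c), or repeats the step of kind (d) with all pasts shifted by $1$. Both cases give the ring.

It remains to count. If the initial steps of kind (a) are followed by (c) or (d), periodicity begins within $S+N+1$ steps. If they are followed by (b), then $H$ is the lineage that was highest initially. While the others have spread above $1$, raising their lowest keeps all of them below $W$. Such steps, together with those of kind (a), therefore number at most $S$. Including the steps on $H$ between them gives at most $2S+1$.
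\end{proof}

The hub is the analogue of the pattern reported in \cite{CS} for the Max rule, in which the oldest past interacts with the young ones.

\subsection{The irreversibility of the rules}

In \cite{CS} a law is called irreversible if the past cannot be reconstructed from the present. Both rules have this property.

\begin{proposition}\label{irrev}
Take $c_n=1$. Under either rule there are histories, with different schedules and different initial states, that reach the same present. Under the Min rule there is also a history whose time reverse is not generated from any initial pasts.
\end{proposition}

\begin{proof}
Let $\sigma$ be regular. Under the Min rule, $w=(-3,0,4,20)$ with $\ell=2$ gives the steps $1,2$, while $w=(-2,0,3,20)$ with $\ell=4$ gives $3,2$. Start these from the states $\Phi_1\Phi_2\sigma$ and $\Phi_3\Phi_2\sigma$, which differ in the tip of lineage $1$. Both end in the state $\sigma$, with $w=(-2,1,4,20)$ and $\ell=2$.

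Under the Max rule, $w=(0,1.3,9.9)$ and $w=(1,0.3,9.9)$, both with $\ell=3$, give the steps $1,3$ and $2,3$. Started from $\Phi_1\Phi_3\sigma$ and $\Phi_2\Phi_3\sigma$, they also reach the same present.

For the last statement, the Min rule with $w=(0,\frac14,2,6)$ and $\ell=4$ gives the steps $3,2,1,2,3,2$. Suppose the reversed sequence $2,3,2,1,2,3$ occurred in some history. Discard all lineages but $1,2,3$. Then $3,2,1,2,3$ is a run of the Min rule on three lineages. Its first three steps raise every lineage, so one of them is a record. By the proof of Theorem~\ref{minthm}, its third and fifth steps must then be on the same lineage. They are not.
\end{proof}

\subsection{The locked-in phase and exact time symmetry}

By a {\it locked-in phase} we mean any of the periodic schedules above. The pair of Theorem~\ref{minthm} is a ring on two lineages. Let $F$ be the product of the maps $\Phi_i$ over one period. It is an autonomous law for the state, in which the pasts no longer appear.

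The {\it time reverse} of a finite stretch of history has every link reversed and every momentum $(E,\vec p\,)$ replaced by $(E,-\vec p\,)$. On states, let $T$ act on the momenta in this way and on positions by $(t,\vec z\,)\mapsto(-t,\vec z\,)$.

\begin{theorem}\label{revthm}
In every locked-in phase the following hold.
\begin{enumerate}
\item $F$ is a symplectic bijection of the regular states, and there is an involution $\Theta$ with $\Theta^*\theta=-\theta$ and $\Theta F\Theta=F^{-1}$.
\item The time reverse of any finite stretch of history is a locked-in history of the same rule, for suitable initial pasts and $\ell$.
\item Almost every state returns arbitrarily close to itself, infinitely often, under $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{rule}), $T$ commutes with each $\Phi_i$. Also $T^2=1$ and $T^*\theta=-\theta$.

1. Lemma~\ref{one} shows that $F$ is symplectic and invertible. For a ring, $F=\Phi_r\cdots\Phi_1$. Let $\rho$ be the relabelling $i\leftrightarrow r+1-i$. Then $\rho F\rho=\Phi_1\cdots\Phi_r=F^{-1}$, and we take $\Theta=T\rho$. For the hub, $F=\Phi_N\Phi_1\cdots\Phi_2\Phi_1$. Let $\rho$ fix $1$ and reverse $2,\dots,N$. Then
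\[
\Phi_1\rho F\rho\,\Phi_1=\Phi_1\Phi_2\cdots\Phi_1\Phi_N=F^{-1}.
\]
We take $\Theta=T\rho\,\Phi_1$, a product of commuting involutions.

2. Suppose the steps $j_1,\dots,j_m$ take $\sigma$ to $\sigma'$. By the proof of Lemma~\ref{one}, applying $\Phi_i$ a second time retraces the same link with the same momentum, and interchanges the absorbed and emitted photons. So the steps $j_m,\dots,j_1$, started from $T\sigma'$, generate the time reversed stretch. The reversed schedule is again part of a ring or a hub, and it remains to check that the rule selects it.

For the Min rule, make the first lineage of the reversed schedule the highest, put its partner just below it, let $\ell$ be the partner, and put all others far below. The first step is then a record, and the two alternate.

For the ring of the Max rule, choose generic pasts of spread below $1$ that increase in the required order, and let $\ell$ be the highest. All steps are then of kind (c). For the hub, do the same with the other lineages and put $H$ far above them. Take $\ell\ne H$ if the first step is to be on $H$, and $\ell=H$ otherwise.

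3. With $\xi$ as in (\ref{xi}), define
\[
{\cal E}=-\sum_i\xi(z_i)\cdot P_i-\xi(x)\cdot k .
\]
Each term is positive. By (\ref{step}) and (\ref{const}), every step conserves ${\cal E}$. We show that the region ${\cal E}\le E$ has finite Liouville measure, by bounding each term by $E$ separately.

Consider a tip at a fixed point $z$. In the rest frame of $\xi(z)$ one sees that the future timelike $P$ with $-\xi\cdot P\le E$ fill a volume proportional to $E^4/(\xi^2)^2$. With $u=z^0-|\vec z\,|$ and $v=z^0+|\vec z\,|$ we have $-\xi^2=\frac14(1+u^2)(1+v^2)$. So the tip contributes at most a constant times
\[
E^4\int\frac{(v-u)^2\,du\,dv}{(1+u^2)^2(1+v^2)^2}<\infty .
\]
For the ray at $x^0=0$ the bound is $|\vec k|\le2E/(1+|\vec x|^2)$. This contributes a constant times $E^3\int d^3x\,(1+|\vec x|^2)^{-3}<\infty$. Poincar\'e's recurrence theorem now applies to $F$ on each such region.
\end{proof}

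The second statement is what the mock reversibility of \cite{limit} lacks. The third implies that, for almost every state, no continuous function of the state increases strictly from each period to the next. In the ring phases, which include every locked-in phase of the Min rule, Proposition~\ref{lax} shows in addition that the spectrum of ${\cal L}(\lambda)$ is conserved from lock-in onwards.

\section{Summary and conclusions}

\subsection{Summary of results}

The conditions for space-time to emerge from an energetic causal set in $3+1$ dimensions can be read as a law of motion. They fix the scattering angles, which the conservation laws leave free, and they fix them uniquely. A finite seed of freely chosen momenta then grows into an infinite history of point events, whose coordinates are determined by the momenta and are all different.

The creation of a single event is symplectic and invertible. Irreversibility lies wholly in the choice of progenitors, which consults the pasts. After a number of events controlled by the initial diversity of those pasts, the choice becomes periodic. What remains is an exactly time symmetric dynamics. For this model, both kinds of emergence proposed in \cite{CS} are therefore theorems in $3+1$ dimensions.

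\subsection{Open questions}

Our lock-in theorems concern additive pasts and a single free photon. They do not prove lock-in for the particular algorithms simulated in \cite{CS,GCL}, which use averaged coordinates and many free photons. Lemma~\ref{one} applies unchanged when there are several photons, but the selection dynamics would need a new analysis.

The emergent geometry is conformally flat, and the model contains no gravity. Links are future directed in the cylinder, but we have not shown that events which are causally related there are related in the causal set, nor that the events fill space-time with a uniform density.

Finally, Proposition~\ref{lax} suggests that the ring phases are completely integrable. To establish this one would have to show that the conserved quantities commute and are sufficiently many.

\end{document}
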